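# How fast can the local cohomology of powers of an ideal grow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a homogeneous ideal of $R=k[x_1,\dots,x_d]$ such that $H^i_{\mathfrak m}(R/I^n)$ has finite length for $n\gg0$. Dao and Montaño asked whether this length is $O(n^d)$, and whether the initial degrees of these modules have a linear lower bound. Both answers are positive if the lower local cohomology modules also have finite length; the length bound then holds over every Noetherian local ring. In general both answers are negative, over every field, and the optimal exponent is $2^{\Theta(d)}$.

## 1. Introduction

Write $\lambda$ for length. Let $R=k[x_1,\dots,x_d]$ have irrelevant ideal $\mathfrak m$, and let $I$ be a homogeneous ideal. Dao and Montaño [DM1, Theorem 5.3] proved that for every $\alpha$,
$$\lambda\big(H^i_{\mathfrak m}(R/I^n)_{\ge-\alpha n}\big)=O(n^d).\tag{1}$$
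Suppose that $\lambda_n:=\lambda(H^i_{\mathfrak m}(R/I^n))$ is finite for $n\gg0$. They asked [DM1, Questions 7.1, 7.2, 1.1(4)]:

- **Q1.** Is $\lambda_n=O(n^d)$?
- **Q2.** Is there an $\alpha$ with $H^i_{\mathfrak m}(R/I^n)_{<-\alpha n}=0$ for $n\gg0$?
- **Q3.** When does $\lim\lambda_n/n^d$ exist?

### Previous results

For $i=0$ the length bound is known [UV], and the limit exists in analytically unramified rings [Cu]. For $i>0$, Q1 and Q2 have positive answers in the following cases:

- monomial ideals [DM1];
- determinantal thickenings, for $i$ in a certain range [Ra], [DM1];
- equidimensional local complete intersections $\operatorname{Proj}R/I$, for $i<\dim R/I$. In characteristic zero this rests on an argument of Lazarsfeld [DM1, Proposition 5.6], with a version for singular $R$ in [DM2]. The vanishing in arbitrary characteristic is proved in [BBLSZ].

For arbitrary $I$, the best result I know is [DM2, Section 3]: $\lambda_n=O(n^t)$ for some $t$. Its proof gives a $t$ exponential in $d$.

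### New results

**Theorem 1.** *Let $(R,\mathfrak m)$ be a Noetherian local ring or a standard graded algebra over a field. Let $I\subseteq\mathfrak m$ be an ideal and $M$ a finitely generated module, both graded in the second case. Suppose $H^j_{\mathfrak m}(M/I^nM)$ has finite length for all $j\le i$ and all $n\gg0$. Then*
$$\lambda\big(H^i_{\mathfrak m}(M/I^nM)\big)=O(n^{\dim M}).$$
*In the graded case there is also an $\alpha$ with $H^i_{\mathfrak m}(M/I^nM)_{<-\alpha n}=0$ for $n\gg0$.*

This removes the truncation from (1) with no assumption on the ambient ring or the characteristic. It contains the positive answers for local complete intersections. It also settles Q1 and Q2 for $i=1$, since $H^0_{\mathfrak m}$ always has finite length.

The hypothesis on $j<i$ cannot be dropped.

**Theorem 2.** *Let $k$ be any field and $R=k[x_1,\dots,x_d]$. In each case below there are a homogeneous ideal $I$ and an index $i$ such that $\lambda_n$ is finite for $n\gg0$ and behaves as stated.*

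*(a) For $d\ge31$: the ratio $\lambda_n/n^{3d-60}$ tends to a positive real number.*

*(b) For $\ell\ge1$ and $d\ge211\ell$: $\lambda_n=\kappa(an+c)^{3^\ell}$ for $n\gg0$, with integers $\kappa,a>0$ and $c$.*

*(c) For $d=3^7$: $\;0<\limsup\lambda_n/n^d=2\liminf\lambda_n/n^d<\infty$.*

By (a) and (1), **Q1 and Q2 have negative answers for all $d\ge31$**. By (c), the limit in Q3 can fail to exist even when the growth has order exactly $n^d$.

Let $\tau_k(d)$ be the infimum of the numbers $\tau$ such that $\lambda_n=O(n^\tau)$ for all $I\subseteq k[x_1,\dots,x_d]$ and $i$ with $\lambda_n$ eventually finite.

**Theorem 3.** *For every field $k$ and every $d\ge211$,*
$$3^{\lfloor d/211\rfloor}\le\tau_k(d)\le(d+1)^22^d.$$

The new part is the lower bound. It shows that the exponential exponent in [DM2] is unavoidable. The constants are not optimized, and I do not decide Q1 for $d\le30$.

Several ideas have precedents. Raising a growth rate to a power at the cost of boundedly many variables is the scheme of Mayr and Meyer [MM]. Cutkosky and Herzog [CH] used abelian varieties to produce irregular local cohomology. Ullery [Ul] encoded modules in ideals supported on linear spaces; we combine this with the familiar Ratliff–Rush phenomenon for monomial ideals.

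## 2. A duality formula

Let $A$ be a Noetherian ring and $T=A[z_0,\dots,z_s]$, with $s\ge1$. Write $[N]_n$ for the part of $z$-degree $n$ of a graded $T$-module $N$, and $\mathbb H$ for hypercohomology.

Let $F$ be a bounded complex of finitely generated graded free $T$-modules, and put $F^*=\operatorname{Hom}_T(F,T)$. For $n\gg0$,
$$H^j\big(\operatorname{Hom}_A([F]_n,A)\big)\cong\mathbb H^{j+s}\big(\mathbb P^s_A,\widetilde{F^*}(-n-s-1)\big).\tag{2}$$
Indeed, for $m\ge0$ the sheaf $\mathcal O(-m-s-1)$ has cohomology only in degree $s$. That cohomology is $\operatorname{Hom}_A([T]_m,A)$, compatibly with multiplication by elements of $T$.

## 3. Proof of Theorem 1

In this section $(S,\mathfrak n)$ is either a regular local ring or a standard graded polynomial ring over a field, and $T=S[z_0,\dots,z_s]$. In the graded case all modules carry a second, *internal*, grading in which the $z_j$ have degree $0$. We set $\dim\emptyset=-\infty$.

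**Lemma 4.** *Let $N$ be a finitely generated graded $T$-module and $q\in\mathbb Z$. Suppose the fibre of $\operatorname{Supp}\widetilde N\subseteq\mathbb P^s_S$ over each prime $\mathfrak p\ne\mathfrak n$ has dimension at most $q$. Then for $a>q$ the module $H^a(\widetilde N(-n))$ has finite length, and this length is $O(n^{\dim N-1})$. In the graded case there is a $C$ such that it vanishes in internal degrees $>Cn$ for all $n\ge1$.*

*Proof.* For every integer $n$ the module is finitely generated. It is supported at $\mathfrak n$, because higher direct images vanish above the fibre dimension [Ha, III.11.2]. So it has finite length.

We prove the bounds by induction on $\dim N$, for all $S$ and $q$ simultaneously. A prime filtration reduces us to $N=T/\mathfrak P$, with $\mathfrak P$ prime and homogeneous for all gradings present. We may assume that $Y=\operatorname{Proj}N$ is nonempty.

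If $\mathfrak n\subseteq\mathfrak P$, then $Y$ is a projective variety of dimension $\dim N-1$ over $S/\mathfrak n$. The standard estimate $h^a(\mathcal O_Y(-n))=O(n^{\dim Y})$ applies, and the cohomology lies in internal degree $0$.

Otherwise $\mathfrak p_0=\mathfrak P\cap S\ne\mathfrak n$. Then $q\ge0$ and $\dim N\ge2$.

*Case $q=0$.* The generic fibre of $Y\to\operatorname{Spec}S/\mathfrak p_0$ is the spectrum of a field. By flat base change, $\mathcal O_Y(-1)$ therefore has a nonzero section. In the graded case choose it homogeneous. Its zero scheme $D$ is defined by a nonzero homogeneous ideal of the domain $N$, so the induction hypothesis applies to $D$. We have exact sequences
$$H^a(\mathcal O_Y(-n+1))\to H^a(\mathcal O_Y(-n))\to H^a(\mathcal O_D(-n)).$$
The last term has length $O(n^{\dim N-2})$, and the first map shifts internal degrees by a constant. Both bounds follow by iteration.

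*Case $q\ge1$.* Put $\delta=\dim S\ge1$. Let $f=\sum_{|\gamma|=\delta}u_\gamma z^\gamma$ be the generic form of degree $\delta$. Set $S'=S[u]_{\mathfrak nS[u]}$ in the local case and $S'=S\otimes_kk(u)$ in the graded case. Base change to $S'$ preserves lengths, internal degrees, $\dim S$ and $\dim N$. The ring $N'=N\otimes_SS'$ is a domain in which $f\ne0$. Put $Y'=\operatorname{Proj}N'$ and $D=\operatorname{Proj}N'/fN'$.

We claim that the fibre of $D$ over any prime $\mathfrak p'\ne\mathfrak nS'$ has dimension at most $q-1$. Let $\mathfrak p=\mathfrak p'\cap S$, so $\mathfrak p\ne\mathfrak n$, and let $K$ be an algebraic closure of its residue field. The prime $\mathfrak p'$ has height at most $\delta$. It thus lies under a point $\xi$ of codimension at most $\delta$ in the affine space $\operatorname{Spec}K[u]$ of forms.

Let $Z$ be a positive-dimensional irreducible component of $Y_K$. Its Hilbert function in degree $\delta$ is at least $\delta+1$. So the forms vanishing on $Z$ constitute a linear subspace of codimension at least $\delta+1$, which cannot contain $\xi$. Hence the form corresponding to $\xi$ cuts every such $Z$ properly. This proves the claim.

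The induction hypothesis now applies to $D$ with $q-1$ in place of $q$. Both bounds follow by iterating the exact sequences
$$H^{a-1}(\mathcal O_D(-n))\to H^a(\mathcal O_{Y'}(-n-\delta))\to H^a(\mathcal O_{Y'}(-n)).\qquad\square$$

*Proof of Theorem 1.* We may assume $\dim M\ge1$. It suffices to prove the length bound in the local case and the degree bound in the graded case.

In the local case, complete $R$ and write it as a quotient of a regular local ring $S$.

In the graded case, write $R$ as a quotient of a polynomial ring $S$. The degree bound is trivial for $i=0$. For $i\ge1$, replace $I$ by the ideal generated by $I_D$, for a large $D$. This changes $M/I^nM$ only by a module of finite length, so it preserves $H^j_{\mathfrak m}$ for $j\ge1$. Thus we may assume that $I$ is generated in a single degree $D$.

Put $G_n=I^nM/I^{n+1}M$. By the hypothesis and the long exact sequence, there is an $n_0$ such that $H^j_{\mathfrak m}(G_n)$ has finite length for $j\le i$ and $n\ge n_0$. Let the $z_j$ act through generators of $I$. Then $G=\bigoplus_{n\ge n_0}G_n$ is a finitely generated $T$-module, and $\dim G\le\dim\operatorname{gr}_IM=\dim M$. In the graded case, shift the internal grading of $G_n$ by $nD$, so that the $z_j$ have internal degree $0$. This does not affect the existence of a linear bound.

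Put $p=\dim S-i-1$. By local duality, $\operatorname{Ext}^j_S(G_n,S)$ has finite length for $j>p$ and $n\ge n_0$. Hence, for $\mathfrak p\ne\mathfrak n$, the module $G_{\mathfrak p}$ has flat dimension at most $p$ over $S_{\mathfrak p}$. (It is zero if $p<0$.) The same holds for the stalk $\widetilde G_x$ at any point $x\in\mathbb P^s_S$ over $\mathfrak p$.

Let $\overline{\mathcal O}_x$ be the local ring of the fibre $\mathbb P^s_{k(\mathfrak p)}$ at $x$. It is regular, and
$$k(x)\otimes^{\mathbf L}_{\mathcal O_x}\widetilde G_x\cong k(x)\otimes^{\mathbf L}_{\overline{\mathcal O}_x}\big(k(\mathfrak p)\otimes^{\mathbf L}_{S_{\mathfrak p}}\widetilde G_x\big).$$
Therefore $\operatorname{pd}\widetilde G_x\le p+\dim\overline{\mathcal O}_x$. Put $E^b=\operatorname{Ext}^b_T(G,T)$. It follows that the fibres of $\operatorname{Supp}\widetilde{E^b}$ over primes $\mathfrak p\ne\mathfrak n$ have dimension at most $s+p-b$. Also $\dim E^b\le\dim M$.

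Apply (2) to a finite graded free resolution of $G$. For $n\gg0$, the hypercohomology spectral sequence filters $\operatorname{Ext}^{p+1}_S(G_n,S)$ by subquotients of the modules
$$H^{s+p+1-b}\big(\widetilde{E^b}(-n-s-1)\big).$$
Lemma 4 applies to each of them. By local duality, $H^i_{\mathfrak m}(G_n)$ has length $O(n^{\dim M-1})$. In the graded case it vanishes in degrees $<-C'n$ for some constant $C'$. The theorem follows by iterating the exact sequences
$$H^i_{\mathfrak m}(G_n)\to H^i_{\mathfrak m}(M/I^{n+1}M)\to H^i_{\mathfrak m}(M/I^nM).\qquad\square$$

## 4. Three constructions

In this section $k$ is algebraically closed.

**Definition.** A *datum* $(X,P,B,\mathcal K)$ consists of a projective $k$-scheme $X$, a line bundle $P$ on $X$, a standard graded $k$-algebra $B$, and a bounded complex $\mathcal K=\bigoplus_t\mathcal K_t$ of coherent graded $\mathcal O_X\otimes_kB$-modules. Its *function* is
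$$h(n)=\dim_k\mathbb H^0(X,\mathcal K\otimes P^n)=\sum_t\dim_k\mathbb H^0(X,\mathcal K_t\otimes P^n)\in\mathbb N\cup\{\infty\}.$$
It has *size $(s,b)$*, where $s\ge1$, if $\dim X\le s$ and $\dim B\le b$. It is *negative* if $P^{-1}$ is very ample.

The following reductions preserve $h$.

- **(R1)** We may replace $B$ by a polynomial ring in exactly $b$ variables. Use Noether normalization, and let surplus variables act as zero.
- **(R2)** If $f:X\to X'$ is finite and $P=f^*P'$, we may pass to $(X',P',B,f_*\mathcal K)$. Every ample globally generated line bundle on $X$ is the pullback of $\mathcal O(1)$ under a finite map to $\mathbb P^s$. So for a negative datum we may take $X=\mathbb P^s$ and $P=\mathcal O(-1)$.
- **(R3)** If $B$ is a polynomial ring and $X$ is $\mathbb P^s$ or $\mathbb P^s\times\mathbb P^s$, we may assume that $\mathcal K$ comes from a bounded complex of finitely generated multigraded free modules. Indeed, it comes from a bounded complex of finitely generated multigraded modules over a polynomial ring, and such a complex has a finite free resolution.

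The first construction replaces $n$ by $n^3$, but triples $s$. The second brings $s$ back to $30$, so that the two can be iterated. The third turns a negative datum into an ideal.

### 4.1. Cubing

**Proposition 5.** *Given a negative datum of size $(s,b)$ with function $h$, there is a datum of size $(3s,b)$ with function $\rho\,h(n^3)$, for some integer $\rho\ge1$.*

*Proof.* Assume $X=\mathbb P^s$ and $P=\mathcal O(-1)$. Let $E$ be an elliptic curve with origin $o$. Put $A=E^s$ and $L=\mathcal O(2o)^{\boxtimes s}$. The bundle $L$ is ample and globally generated. It is symmetric, so $[n]^*L\cong L^{n^2}$. Choose a finite, hence flat, map $f:A\to\mathbb P^s$ with $f^*\mathcal O(1)=L$.

Let $\eta$ be a nontrivial line bundle of degree zero on $E$, and put
$$U=\eta(2o)\boxtimes\eta(4o)\boxtimes\dots\boxtimes\eta(2s\,o).$$
For $1\le j\le s$, the $j$th factor of $U\otimes L^{-j}$ is $\eta$. So $(f_*U)(-j)$ has no cohomology. A sheaf on $\mathbb P^s$ with this property is a trivial bundle [ES, Proposition 2.1]; say $f_*U\cong\mathcal O^{\rho}$. With $\mathcal N=f^*\mathcal K\otimes U$, the projection formula gives
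$$\dim\mathbb H^0(A,\mathcal N\otimes L^{-m})=\rho\,h(m).$$

Let $\mathcal P$ be the Poincaré bundle on $A\times\hat A$. Its derived direct image on $A$ is $\mathcal O_0[-s]$, where $\mathcal O_0$ is the structure sheaf of the origin [Mu, §13]. On $Y=A\times A\times\hat A$ put
$$P'=p_{13}^*\mathcal P\otimes p_2^*L^{-1},\qquad\mathcal K'=p_1^*\mathcal N\otimes p_{23}^*\mathcal P^{-1}[s].$$
The map $\delta_n:A\times A\to A$, $(y_1,y_2)\mapsto ny_1-y_2$, is flat. Its zero fibre is the graph $\Gamma_n$ of $[n]$. By biadditivity of $\mathcal P$,
$$p_{13}^*\mathcal P^n\otimes p_{23}^*\mathcal P^{-1}\cong(\delta_n\times1)^*\mathcal P.$$
Flat base change and the projection formula now give
$$Rp_{12*}(\mathcal K'\otimes P'^n)\cong(\mathcal N\boxtimes L^{-n})\otimes^{\mathbf L}\mathcal O_{\Gamma_n}.$$
Under $p_1:\Gamma_n\cong A$, this is $\mathcal N\otimes[n]^*L^{-n}=\mathcal N\otimes L^{-n^3}$. So $(Y,P',B,\mathcal K')$ is the required datum. $\square$

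### 4.2. Compression

We use the following part of Bott's formula, which follows from the Euler sequence in any characteristic. Let $0<a<e$. The sheaf $\Omega^a_{\mathbb P^e}$ has cohomology $k$ in degree $a$ and no other cohomology. For $m\ne0$, the sheaf $\Omega^a_{\mathbb P^e}(m)$ has cohomology at most in degrees $0$ and $e$.

**Proposition 6.** *Given any datum of size $(s,b)$, there is a negative datum of size $(30,\,b+2s+31)$ with the same function for $n\gg0$.*

*Proof.* Put $r=s+1$ and $c=2r-1$.

**Step 1. Reduction to three terms.** Choose a very ample $L_1$ such that $L_2=L_1^c\otimes P^{-1}$ is very ample. Apply (R1)–(R3), using finite maps to $\mathbb P^s$ defined by $L_1$ and $L_2$. We may then assume
$$X=\operatorname{Proj}W\times\operatorname{Proj}S,\qquad P=\mathcal O(c,-1),$$
where $W=k[w_1,\dots,w_r]$ and $S=k[x_1,\dots,x_r]$. The terms of $\mathcal K$ are finite sums of sheaves $\mathcal O(\alpha,\beta)\otimes_kB(e)$. The differentials are matrices over $W\otimes S\otimes B$.

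For fixed $(\alpha,\beta)$ and $n\gg0$, the sheaf $\mathcal O(\alpha,\beta)\otimes P^n$ has cohomology only in degree $s$, namely
$$W_{cn+\alpha}\otimes H^s(\mathbb P^s,\mathcal O(\beta-n)).$$
The second factor has as a basis the Laurent monomials of degree $\beta-n$ with all exponents negative. For $n\ge-\beta$, these exponents are at least $-2n$. Put
$$Q_n=S/(x_1^{2n},\dots,x_r^{2n}).$$
Multiplication by $(x_1\cdots x_r)^{2n}$ identifies the cohomology group with
$$V_n(\alpha,\beta)=W_{cn+\alpha}\otimes(Q_n)_{cn+\beta},$$
compatibly with multiplication by $W\otimes S$. Consider the three terms
$$\mathcal K^{-s-1}\to\mathcal K^{-s}\to\mathcal K^{-s+1}.\tag{3}$$
Replacing each $\mathcal O(\alpha,\beta)$ in (3) by $V_n(\alpha,\beta)$ gives a three-term complex $\mathbf V_n$. For $n\gg0$, its middle cohomology is $\mathbb H^0(\mathcal K\otimes P^n)$.

**Step 2. Producing $Q_n$ on a scheme of dimension 12.** For a complex $\mathcal F$ on a projective space, put $\mathcal F^\sharp=\bigoplus_{t\ge0}\mathcal F(t)$. If $k[v]$ is the coordinate ring, then $\mathcal F^\sharp$ is termwise a quotient of $\mathcal F\otimes_k k[v]$. So it is coherent over $\mathcal O\otimes k[v]$.

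On $\mathbb P^6=\operatorname{Proj}k[v_0,\dots,v_6]$, let $p$ be the point $v_1=\dots=v_6=0$. Let
$$\mathcal G=\big[\mathcal O(-1)^6\xrightarrow{(v_1,\dots,v_6)}\mathcal O\big],$$
placed in degrees $-1,0$, with its augmentation $\mathcal G\to\mathcal O_p$.

The sheaf $\mathcal O_p^\sharp\otimes\mathcal O(-2n)$ has only $H^0$. We identify this with $k[x]$ by $v_0^{t-2n}\leftrightarrow x^t$, so that $v_0$ acts as $x$. Line bundles on $\mathbb P^6$ have only $H^0$ and $H^6$. Hence $\mathcal G^\sharp\otimes\mathcal O(-2n)$ has hypercohomology only in degrees $-1,0,5,6$. Its $\mathbb H^0$ is $\bigoplus_{t\ge0}k[v_0]_{t-2n}$, which the augmentation maps isomorphically onto $x^{2n}k[x]$.

For $\sigma\subseteq\{1,\dots,r\}$, let $\mathcal C^\sigma$ be the external tensor product on $(\mathbb P^6)^r$ with factor $\mathcal G^\sharp$ in the positions of $\sigma$ and factor $\mathcal O_p^\sharp$ elsewhere. Give it the total grading. The augmentations, with Koszul signs, define a double complex
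$$\bigoplus_{|\sigma|=2}\mathcal C^\sigma\to\bigoplus_{|\sigma|=1}\mathcal C^\sigma\to\mathcal C^\emptyset$$
in columns $-2,-1,0$. Let $\mathcal C=\bigoplus_t\mathcal C_t$ be its total complex.

Let $X_0\subseteq(\mathbb P^6)^r$ be the reduced locus where at most two coordinates differ from $p$. Write $v_{j,l}$ for the variables of the $j$th factor, and put
$$B_0=k[v_{j,l}]\Big/\bigcap_{|\sigma|=2}(v_{j,l}:j\notin\sigma,\ l\ge1).$$
Then $\mathcal C$ is a complex of coherent graded $\mathcal O_{X_0}\otimes B_0$-modules, and
$$\dim X_0=12,\qquad\dim B_0=r+12.$$
Let $S$ act on $\mathcal C$ through $x_j\mapsto v_{j,0}$, and put $P_0=\mathcal O(-2,\dots,-2)$. We claim that, as graded $S$-modules,
$$\mathbb H^0(\mathcal C\otimes P_0^n)=Q_n,\qquad\mathbb H^q(\mathcal C\otimes P_0^n)=0\ \text{ if } q=\pm1\text{ or }q\notin[-4,10].\tag{4}$$

By Künneth, $\mathbb H^q(\mathcal C^\sigma\otimes P_0^n)$ can be nonzero only in the following degrees:

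- $q=0$, if $\sigma=\emptyset$;
- $q\in\{-1,0,5,6\}$, if $|\sigma|=1$;
- $q\in\{-2,-1,0,4,5,6,10,11,12\}$, if $|\sigma|=2$.

Moreover, its $\mathbb H^0$ is the ideal $\big(\prod_{j\in\sigma}x_j^{2n}\big)$ of $S$. Consider the spectral sequence
$$E_1^{-j,q}=\bigoplus_{|\sigma|=j}\mathbb H^q(\mathcal C^\sigma\otimes P_0^n)\ \Rightarrow\ \mathbb H^{q-j}(\mathcal C\otimes P_0^n),\qquad 0\le j\le 2.$$
All its nonzero terms have total degree in $[-4,10]$. The only ones of total degree $-1$, $0$ or $1$ are $E_1^{-1,0}$ and $E_1^{0,0}$. The row $q=0$ consists of the last three terms of the Koszul complex on the regular sequence $x_1^{2n},\dots,x_r^{2n}$. So $E_2^{-1,0}=0$ and $E_2^{0,0}=Q_n$. This proves (4).

**Step 3. Selecting the degree $cn$.** Put
$$X'=X_0\times\mathbb P^{18},\qquad P'=P_0\boxtimes\mathcal O(-c),\qquad\mathcal E=\Omega^{12}_{\mathbb P^{18}}[12].$$
Then $\dim X'=30$ and $P'^{-1}$ is very ample. Define
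$$\Theta(\alpha,\beta)=\bigoplus_{t\ge0}W_{t+\alpha}\otimes_k\big(\mathcal C_{t+\beta}\boxtimes\mathcal E(t)\big),$$
$$D=\bigoplus_{t\ge0}W_t\otimes(B_0)_t\otimes H^0(\mathbb P^{18},\mathcal O(t)).$$
The Segre product $D$ is standard graded, of dimension $r+(r+12)+19-2=2s+31$. Segre products of finitely generated modules are finitely generated. So $\Theta(\alpha,\beta)$ is a bounded complex of coherent graded $\mathcal O_{X'}\otimes D$-modules.

An element of $W_u\otimes S_{u'}$ gives, by multiplication, a $D$-linear chain map
$$\Theta(\alpha,\beta)\to\Theta(\alpha+u,\beta+u')$$
that preserves $t$. Composition of these maps is multiplication in $W\otimes S$.

The summand of index $t$ in $\Theta(\alpha,\beta)\otimes P'^n$ is
$$W_{t+\alpha}\otimes\big((\mathcal C_{t+\beta}\otimes P_0^n)\boxtimes\mathcal E(t-cn)\big).$$
If $t\ne cn$, the last factor has hypercohomology at most in degrees $-12$ and $6$. By (4), the summand then has hypercohomology only in degrees in $[-16,-2]\cup[2,16]$. If $t=cn$, the last factor contributes only $k$, in degree $0$. Therefore
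$$\mathbb H^0\big(\Theta(\alpha,\beta)\otimes P'^n\big)=V_n(\alpha,\beta),\qquad\mathbb H^{\pm1}\big(\Theta(\alpha,\beta)\otimes P'^n\big)=0,\tag{5}$$
compatibly with multiplication by $W\otimes S$.

**Step 4. Substitution.** Replace each $\mathcal O(\alpha,\beta)$ in (3) by $\Theta(\alpha,\beta)$, keeping the same two matrices. Their product is zero, so we obtain a double complex. Place it in columns $-1,0,1$, and let $\mathcal K'$ be its total complex. With total gradings, $(X',P',D\otimes B,\mathcal K')$ is a negative datum of the required size.

Filter $\mathcal K'\otimes P'^n$ by columns. By (5), row $0$ of the $E_1$-page is $\mathbf V_n$, and rows $\pm1$ vanish. So the only term of total degree $0$ is $E_1^{0,0}$. There are only three columns, so no differential after $d_1$ enters or leaves the middle one. Hence $\mathbb H^0(\mathcal K'\otimes P'^n)$ is the middle cohomology of $\mathbf V_n$. Step 1 finishes the proof. $\square$

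### 4.3. Realization by an ideal

**Proposition 7.** *Let $k_0$ be a field with algebraic closure $k$. Take a negative datum over $k$ of size $(s,b)$, with $b\ge3$ and $h(n)<\infty$ for $n\gg0$. There are integers $\kappa\ge1$ and $c$ with the following property. For every sufficiently large integer $a$, the polynomial ring $R$ in $s+b+3$ variables over $k_0$ has a homogeneous ideal $I$ with*
$$\lambda\big(H^{b-1}_{\mathfrak m}(R/I^n)\big)=\kappa\,h(an+c)\qquad(n\gg0).$$

*Proof.* **Step 1. A bigraded module.** By (R1)–(R3), assume that $B$ is a polynomial ring in $b$ variables, $X=\mathbb P^s$, $P=\mathcal O(-1)$, and
$$\mathcal K=\widetilde{F^*}(-s-1)[s+1].$$
Here $F$ is a bounded chain complex of finitely generated bigraded free modules over $T=B[z_0,\dots,z_s]$. By (2),
$$h(n)=\dim_kH^1\big(\operatorname{Hom}_B([F]_n,B)\big)\qquad(n\gg0).$$

Put $M=\operatorname{coker}(F_1\to F_0)$. Let $C_n$ be the cokernel of the $B$-dual of $[F_1]_n\to[F_0]_n$. The above $H^1$ has finite length and is the kernel of a map from $C_n$ to a free module. So it is the torsion submodule of $C_n$. The module $\operatorname{Ext}^1_B([M]_n,B)$ is also torsion, and is also the kernel of a map from $C_n$ to a free module. The two therefore coincide. By local duality,
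$$\lambda\big(H^{b-1}_{B_+}([M]_n)\big)=h(n)\qquad(n\gg0).$$

A presentation of $M$ is defined over a finite extension of $k_0$, say of degree $\kappa$. Descend to that extension and restrict scalars to $k_0$. This multiplies the lengths by $\kappa$. From now on $B$, $T$ and $M$ are defined over $k_0$.

Choose a bidegree that bounds the bidegrees of generators of $M$, and replace $M$ by the submodule generated in that bidegree. For $n\gg0$ this replaces $[M]_n$ by a submodule of finite colength. Since $b-1\ge2$, the module $H^{b-1}_{B_+}$ is unchanged. After shifting degrees we have $M=\Phi/U$, where $\Phi=T^q$ is generated in bidegree $(0,0)$, and
$$\lambda\big(H^{b-1}_{B_+}([M]_n)\big)=\kappa\,h(n+c_0)\qquad(n\gg0)\tag{6}$$
for some integer $c_0$.

**Step 2. The ideal.** Let $a\ge2$ exceed the $z$-degrees of generators of $U$, and put $U'=\bigoplus_{j\ge a-1}[U]_j$. This submodule is generated by $[U]_{a-1}$. Set
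$$R=T[y_1,y_2],\qquad\mathfrak y=(y_1,y_2),\qquad\mathfrak z=(z_0,\dots,z_s),\qquad\nu=2q+2.$$
Identify $\Phi$ with the $T$-span of the monomials $y_1^{2j}y_2^{\nu-2j}$ for $1\le j\le q$. Let $\Phi'$ be the $T$-span of the other monomials of degree $\nu$ in $y_1,y_2$, and put $J_0=\Phi'R$.

The $y_1$-exponents of the generators of $J_0$ form the set $\Sigma=\{0,\nu\}\cup\{1,3,\dots,\nu-1\}$. We have
$$\Sigma+\{0,1\}=\{0,\dots,\nu+1\},\qquad\Sigma+\Sigma=\{0,\dots,2\nu\}.$$
Thus $\mathfrak yJ_0=\mathfrak y^{\nu+1}$ and $J_0^2=\mathfrak y^{2\nu}$. Define
$$J=J_0+U'R,\qquad I=J+\mathfrak z^a.$$
These ideals are homogeneous separately in the variables of $B$, in $z$, and in $y$. Since $J_0\subseteq J\subseteq\mathfrak y^\nu$, we have $\mathfrak y^{\nu+1}\subseteq J$, and $J^j=\mathfrak y^{j\nu}$ for $j\ge2$. Therefore
$$I^n=\mathfrak z^{an}+\mathfrak z^{a(n-1)}J+\sum_{j=2}^n\mathfrak z^{a(n-j)}\mathfrak y^{j\nu}.$$

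Decompose $R/I^n$ as a $B$-module according to $y$-degree and $z$-degree. If the $y$-degree is not $\nu$, the component of $I^n$ is either zero or the whole component of $R$. So the quotient is free. The part of $R/I^n$ of $y$-degree $\nu$ is
$$\Phi'/\mathfrak z^{a(n-1)}\Phi'\ \oplus\ \Phi/\big(\mathfrak z^{an}\Phi+\mathfrak z^{a(n-1)}U'\big).$$
Since $\mathfrak z^{a(n-1)}U'=\bigoplus_{j\ge an-1}[U]_j$, we conclude that
$$R/I^n\cong[M]_{an-1}\oplus(\text{a free $B$-module of finite rank}).$$
The ideal $I+B_+R$ is $\mathfrak m$-primary, and $H^{b-1}_{B_+}(B)=0$. Hence
$$H^{b-1}_{\mathfrak m}(R/I^n)\cong H^{b-1}_{B_+}([M]_{an-1}).$$
Now (6) gives the result, with $c=c_0-1$. $\square$

## 5. Proofs of Theorems 2 and 3

We construct data over the algebraic closure of the given field, which we denote by $k$ in the proof of Theorem 2. Proposition 7 then supplies ideals over the given field.

*Proof of Theorem 2(b).* The datum $(\mathbb P^1,\mathcal O(-1),k,\mathcal O(-1)[1])$ is negative, has size $(30,0)$, and has function $h^1(\mathcal O(-n-1))=n$.

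Call Proposition 5 followed by Proposition 6 a *round*. Since $2\cdot90+31=211$, a round turns a negative datum of size $(30,b)$ into a negative datum of size $(30,b+211)$. For $n\gg0$, it replaces $h(n)$ by a positive integer multiple of $h(n^3)$.

After $\ell$ rounds we have a negative datum with function $\rho n^{3^\ell}$ for $n\gg0$. The initial datum in fact has size $(1,0)$, so the first round adds only $37$ to $b$. The final size is thus $(30,211\ell-174)$. For $d\ge211\ell$, apply Proposition 7 with $s=30$ and $b=d-33$. $\square$

*Proof of Theorem 2(c).* Let $E$ be an elliptic curve with origin $o$. Let $\eta$ be a line bundle on $E$ whose order is a prime $p$ different from the characteristic. The datum
$$\big(E\times\mathbb P^1,\ \eta\boxtimes\mathcal O(1),\ k,\ (\mathcal O_E\oplus\mathcal O_o)\boxtimes\mathcal O(-1)\big)$$
has size $(2,0)$ and function $\epsilon(n)n$. Here $\epsilon(n)=2$ if $p\mid n$, and $\epsilon(n)=1$ otherwise. Note that $\epsilon(n^3)=\epsilon(n)$.

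Apply Proposition 6 and then seven rounds. The result is a negative datum of size $(30,1512)$ with function $\rho\,\epsilon(n)n^{3^7}$ for $n\gg0$. Put $d=3^7=2187$. Apply Proposition 7 with $b=d-33$ and with $a$ prime to $p$. Then
$$\lambda_n=\kappa\rho\,\epsilon(an+c)(an+c)^d\qquad(n\gg0),$$
and both values of $\epsilon(an+c)$ occur infinitely often. $\square$

*Proof of Theorem 2(a).* Put $m=d-20$ and $W=k[w_1,\dots,w_{m-1}]$. On $\mathbb P^1$ take $P=\mathcal O(-1)$ and
$$B=\bigoplus_{t\ge0}W_t\otimes H^0(\mathcal O(t)),\qquad\mathcal K=\bigoplus_{t\ge0}W_t\otimes\mathcal O(t-1)[1].$$
This is a negative datum of size $(1,m)$, with function
$$h(n)=\sum_{t=0}^{n-1}\binom{t+m-2}{m-2}(n-t)=\binom{n+m-1}{m}.$$
Proposition 5 gives a datum $(Y,P',B,\mathcal K')$ with function $\rho h(n^3)$. By its construction, $Y$ is a threefold and $\mathcal K'$ is a sheaf placed in degree $-2$. So every twist of $\mathcal K'$ has hypercohomology only in degrees in $[-2,1]$.

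We make this datum negative by a cheaper version of Step 3 of Proposition 6. Write $P'=L_1\otimes L_2^{-1}$, with $L_1,L_2$ very ample. On $Y\times\mathbb P^5$ put
$$P''=L_2^{-1}\boxtimes\mathcal O(-1),\qquad\mathcal K''=\bigoplus_{t\ge0}(\mathcal K'\otimes L_1^t)\boxtimes\Omega^2_{\mathbb P^5}(t)[2].$$
Let $D$ be the homogeneous coordinate ring of $Y\times\mathbb P^5$ under $L_1\boxtimes\mathcal O(1)$. It has dimension $9$, and $\mathcal K''$ is coherent over $\mathcal O\otimes B\otimes D$. So we have a negative datum of size $(8,m+9)$.

For $t\ne n$, the complex $\Omega^2(t-n)[2]$ has hypercohomology at most in degrees $-2$ and $3$. By Künneth, only $t=n$ contributes to $\mathbb H^0(\mathcal K''\otimes P''^n)$, and it contributes $\mathbb H^0(\mathcal K'\otimes P'^n)$. The function is therefore still $\rho h(n^3)$, a polynomial of degree $3m=3d-60$. Proposition 7 realizes it in $8+(m+9)+3=d$ variables. $\square$

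*Proof of Theorem 3.* The lower bound is Theorem 2(b). For the upper bound we use two published results.

- The regularity of $I^n$ is $O(n)$ [CHT], [Ko].
- Let $Q$ be a graded module over a polynomial ring in $d$ variables. Suppose it has $\mu$ generators with degrees in $[0,D-1]$, and relations of degree at most $D$. Then $\operatorname{reg}Q\le((d+\mu)D)^{2^d}$. This is a weak form of [CFN, Theorem 3.5].

Let $F$ be the minimal free resolution of $R/I^n$. Its shifts are $O(n)$. Computing Tor by the Koszul complex then shows that its ranks are $O(n^d)$.

Put $j=d-i$ and $Q=\operatorname{coker}(F_{j-1}^*\to F_j^*)$. After a degree shift, the second result applies to $Q$ with $\mu=O(n^d)$ and $D=O(n)$. So $\operatorname{reg}Q=O(n^{(d+1)2^d})$.

The module $\operatorname{Ext}^j_R(R/I^n,R)$ has finite length $\lambda_n$ and is a submodule of $Q$. It therefore lies in $H^0_{\mathfrak m}(Q)$. If $Q\neq0$, this gives
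$$\lambda_n\le\mu(\operatorname{reg}Q+1)^d=O\big(n^{d+d(d+1)2^d}\big).$$
Finally, $d+d(d+1)2^d\le(d+1)^22^d$. $\square$

## References

[BBLSZ] B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, *An asymptotic vanishing theorem for the cohomology of thickenings*, Math. Ann. 380 (2021).

[CFN] M. Chardin, A. L. Fall, U. Nagel, *Bounds for the Castelnuovo–Mumford regularity of modules*, Math. Z. 258 (2008); arXiv:math/0609018.

[CH] S. D. Cutkosky, J. Herzog, *Failure of tameness for local cohomology*, J. Pure Appl. Algebra 211 (2007); arXiv:math/0606729.

[CHT] S. D. Cutkosky, J. Herzog, N. V. Trung, *Asymptotic behaviour of the Castelnuovo–Mumford regularity*, Compositio Math. 118 (1999).

[Cu] S. D. Cutkosky, *Asymptotic multiplicities of graded families of ideals and linear series*, Adv. Math. 264 (2014).

[DM1] H. Dao, J. Montaño, *Length of local cohomology of powers of ideals*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1705.05033.

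[DM2] H. Dao, J. Montaño, *On asymptotic vanishing behavior of local cohomology*, Math. Z. 295 (2020); arXiv:1809.02310.

[ES] D. Eisenbud, F.-O. Schreyer, *Resultants and Chow forms via exterior syzygies*, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003).

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Ko] V. Kodiyalam, *Asymptotic behaviour of Castelnuovo–Mumford regularity*, Proc. Amer. Math. Soc. 128 (2000).

[MM] E. Mayr, A. Meyer, *The complexity of the word problems for commutative semigroups and polynomial ideals*, Adv. Math. 46 (1982).

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[Ra] C. Raicu, *Regularity and cohomology of determinantal thickenings*, Proc. London Math. Soc. 116 (2018).

[Ul] B. Ullery, *Designer ideals with high regularity*, Math. Res. Lett. 21 (2014).

[UV] B. Ulrich, J. Validashti, *Numerical criteria for integral dependence*, Math. Proc. Cambridge Philos. Soc. 151 (2011).
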